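# Almost sure well-posedness of the 2D Euler equations for completely random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grotto and Peccati asked whether completely random measures are preserved by an actual flow of the 2D Euler equations, and whether the Liouville operator is essentially self-adjoint on cylinder functions. A flow was known only for measures with finitely many atoms. We answer both questions affirmatively on the torus for a class that includes the gamma random measure, whose samples consist of infinitely many vortices dense in space. Almost every such sample generates a global solution, unique among all measure solutions whose total variation does not exceed its initial value. This solution is the limit of smooth Euler flows and of Navier–Stokes flows with vanishing viscosity. We also construct the flow for a larger class of Lévy measures and in bounded domains.

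## 1. Introduction

### Setting

Let $D$ be $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ or a smooth, bounded, simply connected planar domain. Let $G$ be the Green function of $-\Delta$ and $K=\nabla_x^\perp G$. Near the diagonal,
$$K(x,y)=K_0(x-y)+K_1(x,y),\qquad K_0(z)=-\frac{z^\perp}{2\pi|z|^2},$$
with $K_1$ smooth. Set $K(x,x)=K_1(x,x)$. For $\varphi\in C_c^\infty(D)$ and a finite signed measure $\omega$, put
$$H_\varphi(x,y)=\tfrac12\big[\nabla\varphi(x)\cdot K(x,y)+\nabla\varphi(y)\cdot K(y,x)\big],\qquad B(\omega,\varphi)=\iint H_\varphi\,d\omega\,d\omega .$$
Following Schochet [S], a *weak solution* is a weak-\* continuous curve of measures satisfying
$$\omega_t(\varphi)-\omega_s(\varphi)=\int_s^tB(\omega_r,\varphi)\,dr .\tag{1.1}$$

On the torus, $K$ and $K_1$ are odd functions of $x-y$, we have $|H_\varphi|\le C\|\varphi\|_{C^2}$, and (1.1) is the formulation of [GP]. In a bounded domain $K$ is not antisymmetric. There we use the formula above, which includes the Kirchhoff–Routh self-induced drift, in place of the one written in [GP].

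Let $\nu$ be an atomless measure on $\mathbb R\setminus\{0\}$ that is finite outside every neighbourhood of $0$. Let $(x_i,\gamma_i)$ be a Poisson process with intensity $dx\otimes\nu$, and let $m$ be the law of
$$M=a\,dx+\sum_i\gamma_i\delta_{x_i}.$$
On the torus the constant $a$ does not affect $B$, and we take $a=0$. For $s\ge1$ consider the condition
$$\nu\{|\gamma|>\varepsilon\}=O\big((\log 1/\varepsilon)^s\big)\quad\text{as }\varepsilon\to0.\tag{$L_s$}$$
Condition $(L_1)$ holds for the gamma measure, $\nu=\theta\gamma^{-1}e^{-\gamma}d\gamma$ on $(0,\infty)$, whose law has full support among nonnegative measures. It also holds for the variance-gamma and beta measures.

For a cylinder function $F=f(\omega(\varphi_1),\dots,\omega(\varphi_n))$ with $f\in C_b^\infty$, the Liouville operator is
$$\mathcal AF=\sum_l\partial_lf\;B(\omega,\varphi_l).$$

### Previous results

For finitely many vortices, a flow exists for almost all initial positions (Dürr–Pulvirenti [DP]). Albeverio and Ferrario [AF] raised the question of essential self-adjointness on cylinder functions. Grotto [Gr] proved it for a fixed number of vortices on a different class of observables. For white noise, stationary solutions exist [AC, F], but neither uniqueness nor a flow is known.

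Grotto and Peccati [GP] proved infinitesimal invariance for general completely random measures. They asked whether $i\mathcal A$ is essentially self-adjoint, and whether some extension generates a positivity preserving group, that is, a flow. They note that existence of a flow is open for infinite $\nu$.

Finitely many vortices are limits of smooth Euler flows [MP] and of viscous flows [Ga]. Ceci and Seis [CS] obtained such limits under weak concentration assumptions together with $L^p$ bounds.

Uniqueness is delicate. Solutions of (1.1) can be nonunique because a vortex can burst [GPa]. Cascades through infinitely many vortices destroy uniqueness even for $L^p$ vorticity [Ch, HQSZ]. On the positive side, Galeati [Gal] proved well-posedness for Baire-generic $L^2$ velocities.

### New results

**Theorem A (flow).** *Assume $(L_s)$ for some $s$. There are a Borel set of full $m$-measure and a Borel group $(T_t)_{t\in\mathbb R}$ of $m$-preserving bijections of this set whose orbits are weak solutions. The atoms move by the point vortex equations. Their trajectories are the limits in probability of those of the system of the $N$ strongest vortices.*

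Write $\|\omega\|$ for the total variation, and let
$$d(\omega,\omega')=\sup\{(\omega-\omega')(\varphi):|\varphi|\le1,\ \operatorname{Lip}\varphi\le1\}.$$

**Theorem B (uniqueness and stability).** *Let $D=\mathbb T^2$ and assume $(L_1)$. For $m$-almost every $\bar\omega$ and every $T>0$, the following holds. Let $\omega^n$ be weak-\* continuous curves on $[0,T]$ with $d(\omega_0^n,\bar\omega)\to0$. Suppose that for some $\eta_n\to0$ and all $s,t,\varphi$,*
$$\|\omega^n_t\|\le\|\bar\omega\|+\eta_n,\qquad \Big|\omega^n_t(\varphi)-\omega^n_s(\varphi)-\int_s^tB(\omega_r^n,\varphi)\,dr\Big|\le\eta_n|t-s|\,\|\varphi\|_{C^2}.$$
*Then $\sup_{t\le T}d(\omega^n_t,T_t\bar\omega)\to0$.*

This has three immediate consequences.

- $T_t\bar\omega$ is the only weak solution starting from $\bar\omega$ with $\|\omega_t\|\le\|\bar\omega\|$. Competitors need not be atomic or stationary.
- Almost every sample of the gamma measure has exactly one nonnegative weak solution, since (1.1) conserves mass.
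- Smooth Euler solutions with mollified data converge to $T_t\bar\omega$. So do Navier–Stokes solutions with such data as the viscosity vanishes, with no relation required between viscosity and mollification scale. In both cases the $L^1$ norm of the vorticity does not increase.

**Theorem C (Liouville operator).** *Let $D=\mathbb T^2$, and suppose $\int|\gamma|^p\,d\nu<\infty$ for all $p\ge1$.*

1. *Assume $(L_s)$ for some $s$. Every measurable process that solves (1.1) and has law $m$ at each time satisfies $\omega_t=T_t\omega_0$ almost surely.*
2. *Assume $(L_1)$. Then $i\mathcal A$ is essentially self-adjoint on cylinder functions in $L^2(m)$, and the closure of $\mathcal A$ generates the group $F\mapsto F\circ T_t$.*

In Section 5 we deduce that both questions of [GP] also have affirmative answers for a Baire-generic completely random measure, which has infinite variation. White noise and stable laws are not covered and remain open.

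Two estimates drive the proofs. The first shows that the strong shear around a heavy vortex costs only a polynomial factor in the stability of a light one. The second uses the total variation as a coercive quantity. Its growth rate is just small enough, almost surely, for an Osgood argument.

**Reduction to fixed circulations.** Order the atoms by decreasing $|\gamma_i|$. These moduli are almost surely distinct. Given $\gamma=(\gamma_i)$, the positions are independent and uniform, and we write $m_\gamma$ for the conditional law.

Under $(L_s)$, the number of atoms with $|\gamma_i|>e^{-k}$ is Poisson with mean $O(k^s)$. By Chernoff's bound and Borel–Cantelli it is almost surely $O(k^s)$. Hence
$$|\gamma_j|\le C\exp(-cj^{1/s}).\tag{1.2}$$
In Sections 2 and 3, $\gamma$ is fixed and $V=\sum|\gamma_j|$. Finite sequences are allowed, with indices restricted accordingly.

## 2. The infinite vortex system

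Assume $|\gamma_j|\le Ce^{-j^\alpha}$ for some $\alpha>0$. With $b=a\int K(\cdot,y)\,dy$, consider
$$\dot X_i=b(X_i)+\sum_j\gamma_jK(X_i,X_j).\tag{2.1}$$
The field $b$ is smooth, divergence free and tangent to the boundary.

On the torus put $R=1$. In a domain let $R=(1-|f|^2)/|f'|$, where $f$ is a Riemann map onto the unit disc. Then $R$ is smooth on $\overline D$ and comparable to the distance to $\partial D$.

We use the following standard facts. In a domain they follow from the Green function of the disc and the smoothness of $f$ up to the boundary. For $\ell\le2$,
$$|\nabla^\ell K(x,y)|\le C|x-y|^{-1-\ell},\qquad |\nabla^\ell K_1(x,y)|\le C\min(R(x),R(y))^{-1-\ell},\tag{2.2}$$
$$\int|K(x,z)-K(y,z)|\,dz\le C|x-y|\big(1+\big|\log|x-y|\big|\big).\tag{2.3}$$
Moreover $K(x,x)=\frac1{4\pi}\nabla^\perp\log R(x)$, and $K(x,z)$ is tangent to $\partial D$ when $x\in\partial D$.

Write $r_{ij}=|X_i-X_j|$. A solution on $[-T,T]$ is *regular* if there are $c,\beta>0$ such that, at all times,
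$$r_{ij}\ge cj^{-\beta}\quad(i<j),\qquad R(X_j)\ge cj^{-\beta}.\tag{2.4}$$
The series in (2.1) then converges uniformly. Termwise differentiation, together with $\int\nabla\varphi(x)\cdot K(x,y)\,dx=0$, shows that $a\,dx+\sum\gamma_i\delta_{X_i}$ solves (1.1).

**Proposition 1.** *Two regular solutions with the same initial positions coincide.*

*Proof.* Call the solutions $X,Y$. We treat positive times. For large $N$ set
$$n=\lceil(\log N)^{2/\alpha}\rceil,\qquad \varepsilon=e^{-N^\alpha/2}.$$
Constants $C$ are independent of $N$, and $\zeta$ denotes any quantity that is $O(N^{-q})$ for every $q$. For every fixed $q$,
$$\sum_{j>n}j^q|\gamma_j|\le\zeta,\qquad\sum_{j>N}j^q|\gamma_j|\le C\varepsilon .$$

*Step 1: difference equations.* Put $\xi_i=Y_i-X_i$, $z=\max_{i\le N}|\xi_i|$ and $z'=\max_{i\le n}|\xi_i|$. Let
$$u(t,x)=b(x)+\sum_{j\le n}\gamma_jK(x,X_j(t)).$$
Work on the maximal interval on which $z\le\varepsilon^{1/2}$. Taylor's formula, (2.2) and (2.4) give
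$$|\dot\xi_i|\le n^Cz'+\zeta z+C\varepsilon\qquad(i\le n),\tag{2.5}$$
$$|\dot\xi_i-\nabla u(t,X_i)\xi_i|\le N^Cz'+\zeta z+C\varepsilon\qquad(n<i\le N).\tag{2.6}$$
The quadratic remainder $N^Cz^2$ has been absorbed in $\zeta z$.

*Step 2: the shear estimate.* We claim that there is $L\le n^C$ such that, for $n<i\le N$, every solution of $\dot\xi=\nabla u(t,X_i)\xi$ satisfies
$$|\xi(t)|\le N^Ce^{CL(t-t')}|\xi(t')|\qquad(t'\le t).\tag{2.7}$$

Let $\rho=c'n^{-\beta}$, with $c'$ small enough that the discs $B(X_j,4\rho)$, $j\le n$, are disjoint and contained in $D$. For $|w|\le2\rho$ set
$$U_j(t,w)=u(t,X_j+w)-\gamma_jK_0(w).$$
By (2.2) and the bound $|\dot X_j|\le n^C$ for $j\le n$, we can choose $L\in[\rho^{-2},n^C]$ such that
$$|\nabla U_j|\le L,\qquad|\partial_t\nabla U_j|\le L^2,$$
and $|\nabla u|\le L$ outside the discs $B(X_j,\rho)$.

Suppose $w=X_i-X_j$ satisfies $|w|\le2\rho$ for some $j\le n$. Since $\dot X_j=U_j(t,0)+O(\zeta)$ and $\dot X_i=u(t,X_i)+O(\zeta)$,
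$$\dot w=v(t,w)+e,\qquad v=\gamma_jK_0(w)+U_j(t,w)-U_j(t,0),\qquad |e|\le\zeta .$$
We have $|\partial_tv|\le L^2|w|$. Since $|w|\ge cN^{-\beta}$, we also have $(1+|\nabla v|)|e|\le|w|$ for large $N$. As $w\cdot K_0(w)=0$, it follows that $\big|\frac d{dt}|w|\big|\le2L|w|$.

The matrix $\nabla v=\nabla u(t,X_i)$ has zero trace. Writing $\wedge$ for the determinant, we get
$$\frac d{dt}(v\wedge\xi)=(\partial_tv+\nabla v\,e)\wedge\xi=O(L^2|w||\xi|).$$
Take a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
$$q=\chi(|w|/\rho)\,\frac{v\wedge\xi}{|w|},$$
with $q=0$ when $X_i$ lies in none of the discs $B(X_j,2\rho)$. Where $\chi'\ne0$ we have $|v|\le CL|w|$. Therefore
$$|\dot q|\le C(L^2|\xi|+L|q|).$$

For $|w|\le\rho$, a direct computation gives
$$|\gamma_j\,\xi\cdot\nabla K_0(w)\xi|\le\frac{|\gamma_j||w\cdot\xi||\xi|}{\pi|w|^3}=\frac{2|\gamma_jK_0(w)\wedge\xi|}{|w|}|\xi|\le2(|q|+L|\xi|)|\xi| .$$
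So at all times $\big|\frac d{dt}|\xi|\big|\le C(L|\xi|+|q|)$. The quantity $\mathcal N=|\xi|^2+L^{-2}q^2$ thus satisfies $|\dot{\mathcal N}|\le CL\mathcal N$ and $|\xi|^2\le\mathcal N\le N^C|\xi|^2$. This proves (2.7).

*Step 3: conclusion.* Choose $\Gamma\le n^C$ exceeding the rates in (2.5) and (2.7). Let $Z$ and $Z'$ be the suprema of $e^{-\Gamma t}z$ and $e^{-\Gamma t}z'$. Duhamel's formula gives
$$Z'\le\zeta Z+C\varepsilon,\qquad Z\le N^C(Z'+\zeta Z+\varepsilon).$$
Hence $z\le N^Ce^{\Gamma T}\varepsilon$. Since $\Gamma\le(\log N)^C$, this is less than $\varepsilon^{1/2}$ for large $N$. The bound therefore holds on all of $[0,T]$. Let $N\to\infty$. ∎

**Proposition 2.** *For almost every sequence of initial positions, (2.1) has a global solution that is regular on bounded time intervals. The solution maps preserve the product of uniform measures. They are the limits in probability of the $N$-vortex flows.*

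*Proof.* We use the Lyapunov function method of [DP], uniformly in $N$. The $N$-vortex field is divergence free, so its local flow $X^N$ preserves volume. Consequently, for $h\ge0$,
$$\mathbb E\sup_{|t|\le T}h(X^N(t))\le\mathbb Eh+2T\,\mathbb E|\dot h|.\tag{2.8}$$
Here the supremum is restricted to the interval of existence, and $\dot h$ is the derivative along the vector field.

First take $h_i=R(x_i)^{-1/2}$. The self-induced drift is orthogonal to $\nabla R$. Comparing $x$ with its nearest boundary point and using (2.3),
$$|\nabla R\cdot b|(x)+\int|\nabla R(x)\cdot K(x,z)|\,dz\le CR(x)(1+|\log R(x)|).$$
Thus $\mathbb E|\dot h_i|\le C$.

Next take $h_{ij}=R(x_i)R(x_j)r_{ij}^{-1/2}$. The singular part of the mutual interaction does not change $r_{ij}$. So by (2.2),
$$R(x_i)R(x_j)|\dot r_{ij}|\le C+C\sum_{l\ne i,j}|\gamma_l|(r_{il}^{-1}+r_{jl}^{-1}),\qquad \Big|\frac d{dt}R(x_i)\Big|\le C+C\sum_{l\ne i}|\gamma_l|r_{il}^{-1}.$$
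Since $r^{-3/2}$ is locally integrable in the plane, $\mathbb E|\dot h_{ij}|\le C$. All these constants are independent of $i,j,N$. Therefore
$$\Xi^N=\sum_{i\le N}i^{-2}\sup_{|t|\le T}h_i+\sum_{i<j\le N}j^{-3}\sup_{|t|\le T}h_{ij}$$
satisfies $\mathbb E\,\Xi^N\le C_T$. If $\Xi^N\le A$, then $X^N$ exists on $[-T,T]$ and obeys (2.4) with $\beta=22$ and $c=c(A)$.

By Fatou's lemma, $\liminf\Xi^N<\infty$ almost surely. Along any subsequence with $\Xi^N\le A$, the Arzelà–Ascoli theorem gives a further subsequence converging, coordinate by coordinate, to a regular solution $X$. By Proposition 1, $X$ does not depend on the subsequence, and it is consistent as $T$ varies. Thus, almost surely,
$$1_{\{\Xi^N\le A\}}\sup_{|t|\le T}|X_i^N-X_i|\to0.$$
Since $\mathbb P(\Xi^N>A)\le C_T/A$, we obtain convergence in probability. Invariance of the product measure passes to the limit. ∎

*Proof of Theorem A.* Fix $T$, the constants in (2.4), and the constants in the bound on $\gamma$. By Arzelà–Ascoli and Proposition 1, the data $(\gamma,x)$ admitting such a solution form a compact set, on which the solution is continuous.

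Hence the set of data with a global regular solution is Borel, and so is the solution map. This set is invariant by definition, and the group law follows from uniqueness. Now apply Proposition 2 conditionally on $\gamma$, using (1.2). ∎

## 3. Stability among all measures

In this section $D=\mathbb T^2$ and $|\gamma_j|\le Ce^{-cj}$. Fix $T$. For a regular solution $X$, put $\bar\omega_t=\sum\gamma_i\delta_{X_i(t)}$ and
$$\Lambda_N=N+\sup_{|t|\le T}\ \max_{i\le N}\sum_{j\le N,\ j\ne i}\frac{|\gamma_j|}{r_{ij}^2}.$$

**Lemma 3.** *For almost all initial positions,*
$$\sum_k\frac{4^k}{\Lambda_{4^k}}=\infty.\tag{3.1}$$

*Proof.* For small $r_{ij}$, the mutual interaction contributes $O(r_{ij})$ to $\dot r_{ij}$, because $K_1$ is smooth and odd. By (2.3),
$$\mathbb E\big[|\dot r_{ij}|\;\big|\;x_i,x_j\big]\le Cr_{ij}\log(1/r_{ij}).$$
Inequality (2.8) also holds for the infinite flow, by invariance. Applying it to $h=(2-r_{ij}/\rho)^+$ gives, for $\rho\le1/10$,
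$$\mathbb P\Big(\min_{|t|\le T}r_{ij}\le\rho\Big)\le C\rho^2\log(1/\rho).$$

Let $W=\sum|\gamma_j|^{1/2}$. If $\Lambda_N>N+W\lambda$, then $r_{ij}^2<|\gamma_j|^{1/2}/\lambda$ at some time, for some $i,j\le N$. For large $\lambda$ this has probability at most
$$CN\sum_j\frac{|\gamma_j|^{1/2}}\lambda\log\frac\lambda{|\gamma_j|^{1/2}}\le\frac{CN\log\lambda}\lambda .$$
So for each $\eta>0$ there is $A$ such that every event $E_k=\{\Lambda_{4^k}\le Ak4^k\}$, $k\ge1$, has probability at least $1-\eta$.

Suppose $\sum_k k^{-1}1_{E_k}$ were bounded on an event $E$ with $\mathbb P(E)>\eta$. Integrating over $E$ would give $(\mathbb P(E)-\eta)\sum k^{-1}<\infty$, which is false. Hence (3.1) holds with probability at least $1-\eta$. ∎

### A modulated functional

Fix a regular solution. Choose $\kappa>0$ such that $\sum_{j>N}j^\beta|\gamma_j|\le e^{-\kappa N}$ for large $N$. Let $\rho=c'N^{-\beta}\le1/10$ be such that $r_{ij}\ge10\rho$ for all $i<j\le N$ and $|t|\le T$.

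Choose a smooth radial function $\Psi$ such that

- $\Psi(z)=1-|z|^2/4$ for $|z|\le1$,
- $0\le\Psi\le3/4$ for $|z|\ge1$,
- $\Psi=0$ for $|z|\ge2$.

For an arbitrary finite measure $\omega$ and $i\le N$, define
$$\varphi_i(t,x)=\Psi\Big(\frac{x-X_i(t)}\rho\Big),\qquad e_i=\omega(\varphi_i)-\gamma_i,$$
$$\mathcal E_N(t,\omega)=e^{-\kappa N}+\sum_{i\le N}\big(e_i^2+e^{-4\kappa N}\big)^{1/2}.$$
Let $\mathcal D=\partial_t+\mathcal A$. Thus $\mathcal D[\omega(\varphi)]=\omega(\partial_t\varphi)+B(\omega,\varphi)$, and $\mathcal D$ obeys the chain rule.

The next lemma combines the second moment method of [MP] with a test function that interpolates the signs of the atoms, in the manner of the dual certificates of super-resolution [CF].

**Lemma 4.** *There is $C$, independent of $N$, with the following property. For large $N$, $|t|\le T$ and $\|\omega\|\le V+e^{-\kappa N}$,*
$$\mathcal E_N\le3e^{-\kappa N}+N^Cd(\omega,\bar\omega_t).\tag{3.2}$$
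*If moreover $\mathcal E_N\le e^{-\kappa N/2}$, then*
$$d(\omega,\bar\omega_t)\le C\mathcal E_N^{1/2},\qquad|\mathcal D\mathcal E_N|\le C\Lambda_N\mathcal E_N.\tag{3.3}$$

*Proof.* Write $\mathcal E=\mathcal E_N$. The $\varphi_i$ have disjoint supports, so $\sum_i|\bar\omega_t(\varphi_i)-\gamma_i|\le e^{-\kappa N}$. This gives (3.2). Now assume $\mathcal E\le e^{-\kappa N/2}$.

*Coercivity.* Let $\sigma_i=\operatorname{sgn}\gamma_i$. Let $\omega_i$ be the part of $\omega$ that has sign $\sigma_i$ and lies in $B(X_i,\rho)$, and let $\omega_*=\omega-\sum_{i\le N}\omega_i$. Put
$$a_i=\|\omega_i\|,\qquad P_i=\int|x-X_i|\,d|\omega_i|,\qquad I_i=\int|x-X_i|^2\,d|\omega_i| .$$
By the shape of $\Psi$,
$$\frac1{4\rho^2}\sum_iI_i+\frac14\|\omega_*\|\le\|\omega\|-\sum_i\sigma_i\omega(\varphi_i)\le\|\omega\|-\sum_{i\le N}|\gamma_i|+\sum_i|e_i|\le2\mathcal E.\tag{3.4}$$
We have $e_i=\omega_i(1)-\gamma_i-\sigma_iI_i/(4\rho^2)+\omega_*(\varphi_i)$ and $P_i^2\le a_iI_i$. Consequently,
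$$\sum_i|\omega_i(1)-\gamma_i|\le C\mathcal E,\qquad\sum_iP_i\le C\rho\,\mathcal E^{1/2}.\tag{3.5}$$
These bounds give the first inequality in (3.3).

*The derivative.* Let $B_i$ be the symmetric bilinear form with kernel $H_{\varphi_i}$. For $j\ne i$, $\nabla\varphi_i$ vanishes on the support of $\omega_j$. Hence
$$\mathcal De_i=B_i(\omega_i,\omega_i)+2B_i(\omega_*,\omega_i)+B_i(\omega_*,\omega_*)+\int\nabla\varphi_i\cdot v_i\;d(\omega_i+\omega_*),$$
where $v_i=\sum_{j\ne i}K*\omega_j-\dot X_i$. We bound the sum over $i$ of the absolute value of each of the four terms.

(a) For $x,y\in B(X_i,\rho)$, the orthogonality $z\cdot K_0(z)=0$ gives
$$|H_{\varphi_i}(x,y)|=\frac{|(x-y)\cdot K_1(x-y)|}{4\rho^2}\le C\rho^{-2}|x-y|^2 .$$
So the first terms sum to at most $C\rho^{-2}\sum a_iI_i\le C\mathcal E$.

(b) For $y\in B(X_i,\rho)$ and every $x$,
$$|H_{\varphi_i}(x,y)|\le C+C\rho^{-3}|y-X_i| .$$
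If $|x-X_i|\le\rho$, this follows from (a). If $|y-X_i|\ge\rho/2$, it follows from $|H_{\varphi_i}|\le C\rho^{-2}$. In the remaining case, $H_{\varphi_i}$ is $C\rho^{-3}$-Lipschitz in $y$, and by radial symmetry its value at $y=X_i$ is $\frac12\nabla\varphi_i(x)\cdot K_1(x-X_i)=O(1)$.

So the second terms sum to at most
$$C\|\omega_*\|\sum_i(a_i+\rho^{-3}P_i)\le C\mathcal E+N^C\mathcal E^{3/2}.$$

(c) The third terms sum to at most $CN\rho^{-2}\|\omega_*\|^2\le N^C\mathcal E^2$.

(d) Let $S_i=\sum_{j\ne i}a_jr_{ij}^{-2}$. By (3.5), $S_i\le\Lambda_N+N^C\mathcal E\le2\Lambda_N$. Compare $K(x-y)$ with $K(X_i-X_j)$, and use (2.1), (3.5) and the choice of $\kappa$. For $|x-X_i|\le2\rho$ this yields
$$|v_i(x)|\le CS_i|x-X_i|+C\sum_{j\ne i}\frac{P_j}{r_{ij}^2}+N^C\mathcal E .$$
Also $|\nabla\varphi_i(x)|\le C\rho^{-2}|x-X_i|$. The inequality $2P_iP_j\le a_jI_i+a_iI_j$ gives
$$\sum_{i\ne j}\frac{P_iP_j}{r_{ij}^2}\le\sum_iS_iI_i .$$
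Hence the integrals against $\omega_i$ sum to at most $C\Lambda_N\mathcal E+N^C\mathcal E^{3/2}$.

For the integrals against $\omega_*$, use $P_j\le\rho a_j$ and the disjointness of the supports of the $\varphi_i$. They sum to at most $C\Lambda_N\|\omega_*\|+N^C\mathcal E^2$.

Altogether,
$$|\mathcal D\mathcal E|\le\sum_i|\mathcal De_i|\le C\Lambda_N\mathcal E+N^C\mathcal E^{3/2}.$$
For large $N$ we have $N^C\mathcal E^{1/2}\le1$, which completes the proof. ∎

Lemma 4 at a single level $N$ is not enough, because $e^{C\Lambda_NT}$ can exceed $e^{\kappa N}$. We therefore average over many levels.

**Proposition 5.** *Let $X$ be regular and satisfy (3.1), and let $\eta>0$. There are $\delta>0$ and a function*
$$\Theta(t,\omega)=f\big(\omega(\psi_1(t)),\dots,\omega(\psi_l(t))\big)\in[0,1],$$
*with $f\in C_b^\infty$ and $\psi_j\in C^1([-T,T];C^\infty(\mathbb T^2))$, such that whenever $\|\omega\|\le V+\delta$:*

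- *$\Theta=1$ if $d(\omega,\bar\omega_t)\le\delta$;*
- *$\Theta=0$ if $d(\omega,\bar\omega_t)\ge\eta$;*
- *$|\mathcal D\Theta|\le\eta$.*

*Proof.* Let $N_k=4^k$ and $\tau_k=N_k/\Lambda_{N_k}$. Take a smooth $h:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-0.9]$ and to $0$ on $[-0.8,\infty)$. Define
$$\Theta=\frac1\tau\sum_{k=k_0}^{k_1}\tau_k\,h\Big(\frac{\log\mathcal E_{N_k}}{\kappa N_k}\Big),\qquad\tau=\sum_{k=k_0}^{k_1}\tau_k .$$
We choose $k_0$ large, then $k_1$ large, and finally $\delta\le e^{-\kappa N_{k_1}}$ small. The first property then follows from (3.2).

If $\mathcal E_{N_k}\le e^{-0.8\kappa N_k}$, then (3.3) gives
$$d(\omega,\bar\omega_t)\le Ce^{-0.4\kappa N_k}.$$
For large $k_0$ this proves the second property. By (3.2), it also implies that for $k_0\le l<k$,
$$\mathcal E_{N_l}\le3e^{-\kappa N_l}+CN_l^Ce^{-1.6\kappa N_l}<e^{-0.9\kappa N_l}.$$

Consequently, at each $(t,\omega)$, at most one argument of $h$ lies in $[-0.9,-0.8]$. By (3.3) and the definition of $\tau_k$, we get $|\mathcal D\Theta|\le C/\tau$. By (3.1), this is at most $\eta$ when $k_1$ is large. ∎

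*Proof of Theorem B.* By Proposition 2 and Lemma 3, almost every $\bar\omega$ has a regular orbit satisfying (3.1) for every $T$. Fix $\eta<1/(2T)$ and take $\Theta$ from Proposition 5.

For large $n$ we have $\|\omega_t^n\|\le V+\delta$ and $\Theta(0,\omega_0^n)=1$. The approximate equation extends to the time-dependent test functions $\psi_j$ by Riemann sums. The chain rule then gives
$$\Big|\frac d{dt}\Theta(t,\omega^n_t)\Big|\le\eta+C_\Theta\,\eta_n\quad\text{for almost every }t.$$
So for large $n$, $\Theta(t,\omega_t^n)>0$ on $[0,T]$. Hence $d(\omega^n_t,\bar\omega_t)<\eta$ on this interval. ∎

## 4. The Liouville operator

Now $D=\mathbb T^2$ and $\nu$ has all moments, so $V=\|\omega\|$ belongs to every $L^q(m)$ with $q<\infty$.

Let $w$ be a smooth symmetric function on $(\mathbb T^2)^p$, and let $W=\int w\,d\omega^{\otimes p}$. Define
$$\mathcal AW=p\int H_{w(\cdot,x_2,\dots,x_p)}(x_0,x_1)\,d\omega^{\otimes(p+1)}.$$
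Fourier truncation of $w$, followed by a cutoff of the resulting polynomial, gives cylinder functions $F_n$ with $F_n\to W$ and $\mathcal AF_n\to\mathcal AW$ in every such $L^q(m)$. So $W$ belongs to the domain of the closure of $\mathcal A$, and the chain rule applies to it.

These functionals let us recover individual vortices.

**Lemma 6.** *Let $p\ge2$ and $\varphi\in C^\infty(\mathbb T^2)$. Put*
$$S_p(\varphi)=\sum_i\gamma_i^p\varphi(x_i),\qquad u_i=\sum_j\gamma_jK(x_i-x_j).$$
*There are functionals $W_\rho$ as above such that, as $\rho\to0$,*
$$W_\rho\to S_p(\varphi)\ \text{ almost surely},\qquad\mathcal AW_\rho\to\sum_i\gamma_i^p\nabla\varphi(x_i)\cdot u_i\ \text{ in }L^1(m).$$
*If $\varphi=1$, then $\mathcal AW_\rho$ is bounded in $L^2(m)$.*

*Proof.* Let $\chi$ be smooth, supported in $[0,1)$ and equal to $1$ near $0$. Take
$$w=\chi\Big(\rho^{-2}\sum_{l<l'}|x_l-x_{l'}|^2\Big)\,\frac1p\sum_l\varphi(x_l).$$
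The first convergence follows by dominated convergence. Symmetrizing gives
$$\mathcal AW_\rho=\frac1{p+1}\int J\,d\omega^{\otimes(p+1)},\qquad J(x_0,\dots,x_p)=\sum_k\sum_{l\ne k}\nabla_{x_l}w(\hat x_k)\cdot K(x_l-x_k),$$
where $\hat x_k$ is the tuple with $x_k$ omitted.

Call a tuple *close* if it contains two distinct points at distance at most $\rho$. Define $J_0=\nabla\varphi(y)\cdot K(y-z)$ when $p$ entries equal $y$ and the remaining entry is $z\ne y$, and $J_0=0$ otherwise. On tuples that are not close, $J=J_0$. Moreover $(p+1)^{-1}\int J_0\,d\omega^{\otimes(p+1)}$ is the claimed limit. It remains to estimate close tuples.

Let $\Delta$ be the diameter of the tuple. We claim that
$$|J|\le C(\rho+\Delta)^{-2}.\tag{4.1}$$
Pairing the terms $(k,l)$ and $(l,k)$ gives $|J|\le C\|w\|_{C^2}\le C\rho^{-2}$. Suppose now that $\Delta>4\rho$ and that the index $k$ contributes. Then $\hat x_k$ has diameter at most $\rho$ and lies at distance at least $\Delta/2$ from $x_k$. The gradients of the factor $\chi$ sum to zero, so they contribute $O(\rho^{-1}\cdot\rho\Delta^{-2})$. The gradients of $\varphi$ contribute $O(\Delta^{-1})$. This proves (4.1).

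Expand the integral as a sum over indices $i_0,\dots,i_p$. Given $\gamma$, distinct indices have independent uniform positions. There are two cases.

*Exactly two distinct points $y,z$ occur.* The gradients of the factor $\chi$ are parallel to $y-z$, and hence orthogonal to $K_0(y-z)$. So
$$|J|+|J_0|\le C+C\|\nabla\varphi\|_\infty|y-z|^{-1}.$$
The integral of this over close tuples is $O(\rho)$. If $\varphi=1$, then $J$ is bounded.

*At least three distinct points occur.* By (4.1), $|J|$ is bounded by a finite sum of terms
$$C\,1_{\{|y-y'|\le\rho\}}(\rho+|y-y''|)^{-2},$$
with $y,y',y''$ independent. Each such term has $L^1$ norm $O(\rho^2\log(1/\rho))$ and $L^2$ norm $O(1)$.

By Minkowski's inequality, summing over indices costs a factor $V^{p+1}$. Integrating over $\gamma$ finishes the proof. ∎

*Proof of Theorem C(1).* Apply the chain rule to $W_\rho(\omega_t)$. All marginals equal $m$, so Lemma 6 lets us pass to the limit. For each $t$, almost surely,
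$$S_p(\varphi)(\omega_t)-S_p(\varphi)(\omega_0)=\int_0^t\Big(\sum_i\gamma_i^p\nabla\varphi(x_i)\cdot u_i\Big)(\omega_r)\,dr.\tag{4.2}$$

Take $\varphi=1$. The numbers $S_p(1)$, $p\ge2$, are the moments of the compactly supported measure $\sum\gamma_i^2\delta_{\gamma_i}$, so they determine $\gamma$. Hence $\gamma(\omega_t)=\gamma(\omega_0)$ almost surely.

By Fubini's theorem, (4.2) now reads $\sum_i\gamma_i^pc_i=0$ for all $p\ge2$, where
$$c_i=\varphi(x_i(t))-\varphi(x_i(0))-\int_0^t\nabla\varphi(x_i)\cdot u_i\,dr .$$
The bound $\mathbb E[|u_i|\mid\gamma]\le CV$ implies $\sum\gamma_i^2|c_i|<\infty$ almost surely. Thus $\sum\gamma_i^2c_i\delta_{\gamma_i}$ is a compactly supported finite measure whose moments all vanish. The $\gamma_i$ are distinct, so every $c_i=0$.

Apply this to the coordinates of an embedding $\mathbb T^2\subset\mathbb R^4$. We find that the positions have absolutely continuous versions solving (2.1).

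Estimate (2.8) uses only the one-time marginals. Apply it, conditionally on $\gamma$, to the truncations $\min(h_{ij},A)$, and let $A\to\infty$. As in Proposition 2, the solution is almost surely regular. By Proposition 1 it is the orbit of $\omega_0$. ∎

*Proof of Theorem C(2).* By (1.1), the generator of the unitary group $F\mapsto F\circ T_t$ extends $\mathcal A$. It therefore suffices to prove the following. If $\lambda=\pm1$ and a real $g\in L^2(m)$ satisfies
$$\int g\,(\mathcal AF-\lambda F)\,dm=0\tag{4.3}$$
for all cylinder functions $F$, then $g=0$.

*Step 1: conditioning on the circulations.* Let $\mathbf W_\rho$ be the vector of functionals from Lemma 6 with $\varphi=1$ and degrees $2,\dots,p$. Apply (4.3) to $h(\mathbf W_\rho)F$, where $h\in C_c^\infty$.

The term in which $\mathcal A$ falls on $h(\mathbf W_\rho)$ is bounded in $L^2$ and tends to $0$ in $L^1$. So its integral against $g$ tends to $0$, and
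$$\int g\;h\big(S_2(1),\dots,S_p(1)\big)\,(\mathcal AF-\lambda F)\,dm=0 .$$
The variables $S_p(1)$ generate $\sigma(\gamma)$. Hence, for each $F$, (4.3) holds with $m_\gamma$ in place of $m$ for almost every $\gamma$.

The null set can be chosen independently of $F$. Indeed, a countable family of cylinder functions approximates every pair $(F,\mathcal AF)$ uniformly on each set $\{\|\omega\|\le V\}$.

Fix such a $\gamma$, decaying exponentially and with $g\in L^1(m_\gamma)$.

*Step 2: transport of compact sets.* Take $T=1$. Let $\mathcal K$ be a $d$-compact set of data with circulations $\gamma$, whose orbits are regular and satisfy (3.1), and on which $\omega\mapsto(T_t\omega)_{|t|\le1}$ is continuous. By Lemma 3 and Lusin's theorem, such sets exhaust every Borel set in $m_\gamma$-measure.

Fix $\eta\in(0,1)$ and apply Proposition 5 to each orbit starting in $\mathcal K$. By compactness, finitely many of the resulting functions satisfy $\max_l\Theta_l(t,\cdot)=1$ on $T_t\mathcal K$ for all $|t|\le1$. Put
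$$\Phi=A^{-1}\log\sum_le^{A\Theta_l},$$
with $A$ so large that $|\Phi-\max_l\Theta_l|\le\eta$. On $\{\|\omega\|\le V\}$ this function has three properties:

- $\Phi(t,\cdot)$ is a cylinder function.
- $|\mathcal D\Phi|\le\eta$, because $\mathcal D\Phi$ is a convex combination of the $\mathcal D\Theta_l$.
- $\Phi(t,\cdot)\to1_{T_t\mathcal K}$ pointwise and boundedly as $\eta\to0$, because $T_t\mathcal K$ is compact.

By Step 1,
$$\frac d{dt}\Big(e^{\lambda t}\int g\,\Phi\,dm_\gamma\Big)=e^{\lambda t}\int g\,\mathcal D\Phi\,dm_\gamma=O(\eta).$$
Let $\eta\to0$ and take $t=-\lambda$. This gives
$$\Big|\int_{\mathcal K}g\,dm_\gamma\Big|=e^{-1}\Big|\int_{T_{-\lambda}\mathcal K}g\,dm_\gamma\Big|\le e^{-1}\|g\|_{L^1(m_\gamma)} .$$
Exhausting $\{g>0\}$ and $\{g<0\}$, we obtain $\|g\|_{L^1(m_\gamma)}\le\frac2e\|g\|_{L^1(m_\gamma)}$. Hence $g=0$. ∎

## 5. Generic completely random measures

Let $\mathcal Q$ be the compact space of probability measures on $[-1,1]$. For $Q\in\mathcal Q$, let $m_Q$ be the law of the centred completely random measure on $\mathbb T^2$ with
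$$\log\mathbb Ee^{iM(\varphi)}=\iint\frac{e^{i\gamma\varphi(x)}-1-i\gamma\varphi(x)}{\gamma^2}\,Q(d\gamma)\,dx .$$
Thus $Q=q\delta_0+\gamma^2\nu$, where $q$ is the Gaussian variance. As in [GP], $B(M,\varphi)$ now means the off-diagonal double stochastic integral $I^2(H_\varphi)$. For symmetric $h$ it satisfies $\mathbb E|I^2(h)|^2=2\|h\|_{L^2}^2$.

**Corollary D.** *For $Q$ in a dense $G_\delta$ subset of $\mathcal Q$, the operator $i\mathcal A$ is essentially self-adjoint in $L^2(m_Q)$, and its group preserves positivity. This subset can be chosen so that $q=0$ and $\int|\gamma|\,d\nu=\infty$.*

*Proof.* The finite-dimensional laws of $M$ depend continuously on $Q$ and have uniformly bounded moments. Approximate $H_\varphi$ in $L^2$ by sums of products $\psi\otimes\psi'$ of smooth functions with disjoint supports. For such products, $I^2=M(\psi)M(\psi')$. By the isometry, the approximation is uniform in $Q$. So for cylinder functions $F,F'$, the maps
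$$Q\mapsto\int\mathcal AF\,dm_Q,\qquad Q\mapsto\|(1\pm\mathcal A)F-F'\|_{L^2(m_Q)}$$
are continuous.

Theorem C applies to the dense set of atomless $Q$ that vanish near $0$; centring only shifts $M$ by a constant. In particular $\int\mathcal AF\,dm_Q=0$ for every $Q$, so $\mathcal A$ is always skew-symmetric.

Consider the functions $e^{iM(\varphi)}$, where $\varphi$ is a real trigonometric polynomial with rational coefficients. They are total in every $L^2(m_Q)$. Essential self-adjointness means that each of them lies in the closures of the ranges of $1+\mathcal A$ and $1-\mathcal A$. By continuity this is a $G_\delta$ condition, and it holds on a dense set. Intersect this set with the open dense sets $\{Q(\{0\})<1/j\}$ and $\{\int|\gamma|^{-1}dQ>j\}$, $j\ge1$.

For positivity, apply $\int\mathcal A[h(F)]\,dm_Q=0$ to real cylinder functions $F$, with $h'$ approximating the positive part. This gives $\int F^+\mathcal AF\,dm_Q=0$, which extends to the closure $\bar{\mathcal A}$. If $F-t\bar{\mathcal A}F\le0$, then
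$$\|F^+\|^2=\int F^+(F-t\bar{\mathcal A}F)\,dm_Q\le0.$$
So the resolvents $(1-t\bar{\mathcal A})^{-1}$ preserve positivity, and therefore so does the group. ∎
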